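\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Recovery of bounded time-dependent damping coefficients]
{Recovery of bounded time-dependent damping coefficients and potentials
from partial data: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded $\mathcal C^2$ domain and let
$Q=(0,T)\times\Omega$. Kian proved that partial data on $\pd Q$ determine the
coefficients $a\in W^{1,p}(Q)$, $p>n+1$, and $q\in L^\infty(Q)$ of the equation
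$\pd_t^2u-\Delta_xu+a\pd_tu+qu=0$, provided that $a$ is known on $\pd Q$. We give
a short proof of this theorem, based on two energy identities and weak compactness
in $L^2$. The proof applies to all $a\in L^\infty(Q)$ and requires no knowledge of
$a$ on $\pd Q$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Throughout, $\Omega$ is a bounded $\mathcal C^2$ domain of $\R^n$, $n\geq2$, with
outward unit normal $\nu$, and $0<T<\infty$. We write $Q=(0,T)\times\Omega$,
$\Sigma=(0,T)\times\pd\Omega$ and $\Box=\pd_t^2-\Delta_x$. Given real valued
$a,q\in L^\infty(Q)$, consider the equation
\begin{equation}\label{wave}
L_{a,q}u:=\Box u+a(t,x)\pd_tu+q(t,x)u=0\quad\text{in }Q.
\end{equation}
The initial values and the Dirichlet values of $u$ are prescribed. One measures $u$
at time $T$ and $\pd_\nu u$ on a part of $\Sigma$. The question is whether these
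measurements determine the damping coefficient $a$ and the potential $q$.

\subsection{Physical and mathematical motivations}
Equation \eqref{wave} describes waves in an absorbing medium that changes in time.
Low regularity is of interest for two reasons. Damping that is switched on abruptly,
or confined to a moving inclusion, is discontinuous. Also, as pointed out in
\cite{Ki2}, the linearization of a nonlinear wave equation has coefficients whose
smoothness is limited by that of the background solution.

\subsection{State of the art}
For coefficients independent of time, uniqueness from lateral boundary data is due to
Rakesh and Symes \cite{RS} when $a=0$, and to Isakov \cite{I1} with damping.
Time-dependent potentials were recovered by Stefanov \cite{St} from scattering data,
by Ramm and Sj\"ostrand \cite{RSj} from data on an infinite cylinder, and by Isakov
\cite{I2} from data on all of $\pd Q$.

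The partial data considered here go back to Bukhgeim and Uhlmann \cite{BU}, who
treated an elliptic equation by a Carleman estimate with linear weight. Their method
was carried over to the wave equation in \cite{BJY}, and to time-dependent potentials
in \cite{Ki1}. The work closest to ours is Kian's paper \cite{Ki2}, whose main theorem
we reprove. Later papers treat unbounded potentials without damping \cite{HK}, smooth
compactly supported vector potentials \cite{KV}, and Lipschitz damping coefficients
with known boundary values on certain manifolds \cite{LSY}. Like \cite{Ki2}, these
three papers obtain their partial data results by inserting an exponentially growing
and an exponentially decaying solution into an integral identity. The solutions are
built from Carleman estimates in Sobolev spaces of negative order. For data on the
whole lateral boundary, continuous first order coefficients with some Sobolev
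regularity are treated in \cite{FK}.

\subsection{Main result}
For $\omega\in\mathbb S^{n-1}$ put
\[
\pd\Omega_{-,\omega}=\{x\in\pd\Omega:\ \nu(x)\cdot\omega\leq0\},\qquad
\Sigma_{-,\omega}=(0,T)\times\pd\Omega_{-,\omega}.
\]
Let $\omega_0\in\mathbb S^{n-1}$, let $V'\subset\pd\Omega$ be a closed neighborhood of
$\pd\Omega_{-,\omega_0}$, and let $V=(0,T)\times V'$. The data are those of \cite{Ki2}:
\[
C^*_{a,q}=\{(u_{|\Sigma},u_{|t=0},\pd_tu_{|t=0},\pd_\nu u_{|V},u_{|t=T}):\
u\in H^1(0,T;L^2(\Omega)),\ L_{a,q}u=0\}.
\]
The meaning of the traces is recalled in Section 2.

\begin{Thm}\label{main}
Let $a_1,a_2,q_1,q_2\in L^\infty(Q)$ be real valued. If
$C^*_{a_1,q_1}=C^*_{a_2,q_2}$, then $a_1=a_2$ and $q_1=q_2$.
\end{Thm}

Since $W^{1,p}(Q)\subset L^\infty(Q)$ for $p>n+1$, this contains
\cite[Theorem 1.1]{Ki2}, where it is also assumed that $a_1,a_2\in W^{1,p}(Q)$ and
that $a_1=a_2$ on $\pd Q$. We are not aware of an earlier result for these data with
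merely bounded damping.

The idea is to pass to the limit in the equation itself. Conjugation by
$e^{\lambda(t+\omega\cdot x)}$ turns $\Box$ into $\Box+2\lambda Z$, where
$Z=\pd_t-\omega\cdot\nabla_x$. A weighted energy estimate shows that suitably
normalized solutions are bounded in $L^2$, and their weak limits as
$\lambda\to+\infty$ solve a transport equation along $Z$. For the difference of two
solutions with the same data, the Rellich identity also bounds the derivative along
$Z$. Hence the zero boundary values of this difference survive in the limit, at both
ends of each ray. Integrating the transport equation then shows that $a_2-a_1$, and
next $q_2-q_1$, has vanishing integrals along light rays.

Weak convergence is preserved under multiplication by a bounded function, so the
coefficients are never differentiated or smoothed. We need no convexified weight,
pseudodifferential calculus, Hahn--Banach argument or adjoint solution, and no
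estimate of the unmeasured boundary terms. Apart from elementary analysis, we use only
the classical theory of the direct problem. The argument gives no stability estimate.

Several ingredients are borrowed. The linear weight and the use of the sign of
$\nu\cdot\omega$ come from \cite{BU,BJY,Ki1}, and the computations of Section 3 are
classical ones that also underlie the Carleman estimates of those papers. The
amplitude \eqref{b} and the integration along rays in Section 5.1 appear, in mollified
form, in \cite{Ki2}. The Fourier inversion in Lemma \ref{ray} is standard
\cite{St,RSj,Ki2}. Obtaining a first order equation by weak compactness is familiar
from the vanishing viscosity method \cite{Ba}. Our contribution is the use of such
limits, in Section 4, in place of both the remainder estimates and the integral
identity.

\subsection{Outline}
Section 2 concerns the direct problem, and Section 3 contains the two energy estimates.
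The weak limits are taken in Section 4. Theorem \ref{main} is proved in Section 5.

\section{Preliminary results}
Since the coefficients are real, we may take all solutions to be real valued. Every
solution in the definition of $C^*_{a,q}$ belongs to
\[
H_\Box(Q)=\{u\in H^1(0,T;L^2(\Omega)):\ \Box u\in L^2(Q)\}.
\]
For $u\in H_\Box(Q)$ we have $\pd_t^2u\in L^2(0,T;H^{-2}(\Omega))$. Thus
$u\in\mathcal C([0,T];L^2(\Omega))\cap\mathcal C^1([0,T];H^{-2}(\Omega))$, which
defines the traces at $t=0$ and $t=T$. The traces on $\Sigma$ are the usual weak ones,
as in \cite{Ki2}. They are characterized by Green's formula
\begin{equation}\label{green}
\int_Q(\psi\,\Box u-u\,\Box\psi)\,dxdt
=\langle u_{|\Sigma},\pd_\nu\psi\rangle-\langle\pd_\nu u_{|\Sigma},\psi\rangle,
\qquad\psi\in\mathcal C_0^\infty(0,T;H^2(\Omega)).
\end{equation}

For a bounded $\mathcal C^2$ domain $D\subset\R^n$, put $Q_D=(0,T)\times D$ and
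\[
X(D)=\{u\in\mathcal C([0,T];H_0^1(D))\cap\mathcal C^1([0,T];L^2(D)):\
u(0)=\pd_tu(0)=0,\ \Box u\in L^2(Q_D)\}.
\]
We use the following classical result. \emph{If $a,q\in L^\infty(Q_D)$ and
$f\in L^2(Q_D)$, there is a unique $u\in X(D)$ with $L_{a,q}u=f$, and}
\begin{equation}\label{direct}
\sup_{0\leq t\leq T}\big(\norm{u(t)}_{H^1(D)}+\norm{\pd_tu(t)}_{L^2(D)}\big)
+\norm{\pd_\nu u}_{L^2((0,T)\times\pd D)}\leq C\norm{f}_{L^2(Q_D)}.
\end{equation}
For $a=q=0$ see \cite[Chapter 3, Section 8]{LM}, \cite[Theorem 2.1]{LLT} and
\cite[Chapter I]{Li}. The general case follows by Picard iteration.

If $u\in X(D)$ and $\Box u\in\mathcal C_0^\infty(Q_D)$, then $u\in H^2(Q_D)$, by
differentiation in $t$ and elliptic regularity. Hence $X(D)\cap H^2(Q_D)$ is dense in
$X(D)$ for the norm $\norm{\Box u}_{L^2(Q_D)}$. By \eqref{direct}, it is therefore
enough to check the identities of Section 3 for $H^2$ functions. For the same reason,
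the weak traces of an element of $X(\Omega)$ agree with its ordinary ones.

The next lemma connects the two classes of solutions.

\begin{lem}\label{reg}
If $u\in H_\Box(Q)$ and $u_{|\Sigma}=0$, $u(0)=\pd_tu(0)=0$, then $u\in X(\Omega)$.
\end{lem}

\begin{proof}
After subtracting an element of $X(\Omega)$ we may assume that $\Box u=0$. Let
$e_k\in H^2(\Omega)\cap H^1_0(\Omega)$ be an orthonormal basis of $L^2(\Omega)$ with
$-\Delta e_k=\mu_k^2e_k$, $\mu_k>0$. Put $c_k(t)=\int_\Omega u(t)e_k\,dx$. Formula
\eqref{green} with $\psi=\chi(t)e_k(x)$ gives $c_k''+\mu_k^2c_k=0$. As $c_k(0)=0$, we
have $c_k(t)=\gamma_k\mu_k^{-1}\sin(\mu_kt)$ for some $\gamma_k\in\R$. Now
\[
\sum_k\gamma_k^2\int_0^T\cos^2(\mu_kt)\,dt=\norm{\pd_tu}^2_{L^2(Q)}<\infty,
\]
and the integrals tend to $T/2$, so $\sum\gamma_k^2<\infty$. Thus $u=\sum c_ke_k$
converges in $\mathcal C^1([0,T];L^2(\Omega))$ and $\sum\gamma_ke_k=\pd_tu(0)=0$.
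Hence $u=0$.
\end{proof}

\section{Energy estimates}
In this section and the next we fix $\omega\in\mathbb S^{n-1}$ and set
\[
\phi(t,x)=t+\omega\cdot x,\qquad Z=\pd_t-\omega\cdot\nabla_x .
\]
If $u\in X(D)$ and $v=e^{-\lambda\phi}u$, then $v\in X(D)$ and
\begin{equation}\label{conj}
e^{-\lambda\phi}L_{a,q}u=\Box v+2\lambda Zv+a\,e^{-\lambda\phi}\pd_tu+qv,
\qquad e^{-\lambda\phi}\pd_tu=\lambda v+\pd_tv.
\end{equation}
The first estimate comes from the multiplier $\pd_t$ and uses no measurement.

\begin{lem}\label{energy}
Let $a,q\in L^\infty(Q_D)$. There is $C>0$ such that, for all $\lambda\geq1$ and
$u\in X(D)$,
\[
\lambda\|e^{-\lambda\phi}u\|_{L^2(Q_D)}+\|e^{-\lambda\phi}\pd_tu\|_{L^2(Q_D)}
\leq C\|e^{-\lambda\phi}L_{a,q}u\|_{L^2(Q_D)}.
\]
\end{lem}

\begin{proof}
Put $v=e^{-\lambda\phi}u$, $F=e^{-\lambda\phi}L_{a,q}u$ and
$E(t)=\int_De^{-2\lambda\phi}(|\pd_tu|^2+|\nabla_xu|^2)\,dx$. Since
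$\int_Dv\,\omega\cdot\nabla_xv\,dx=0$, we have
\begin{equation}\label{hardy}
\lambda^2\int_D|v|^2dx\leq\int_D|\nabla_xv+\lambda v\omega|^2dx
=\int_De^{-2\lambda\phi}|\nabla_xu|^2dx\leq E(t).
\end{equation}
Differentiating $E$ and integrating by parts in $x$, we get
\[
E'(t)=2\int_De^{-2\lambda\phi}\,\Box u\,\pd_tu\,dx
-2\lambda\int_De^{-2\lambda\phi}|\nabla_xu-\omega\,\pd_tu|^2dx.
\]
Drop the last term and substitute $\Box u=e^{\lambda\phi}F-a\pd_tu-qu$. By
\eqref{hardy},
\[
E'(t)\leq\norm{F(t)}_{L^2(D)}^2
+\big(1+2\norm{a}_{L^\infty}+2\norm{q}_{L^\infty}\big)E(t).
\]
As $E(0)=0$, Gronwall's lemma gives $E(t)\leq C\norm{F}^2_{L^2(Q_D)}$. Together with
\eqref{hardy}, this proves the lemma.
\end{proof}

The second estimate comes from the multiplier $Z$. It is the only place where the
Neumann data enter.

\begin{lem}\label{rellich}
If $v\in X(\Omega)$ and $\pd_\nu v=0$ on $\Sigma_{-,\omega}$, then for all $\lambda>0$
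\[
2\lambda\norm{Zv}_{L^2(Q)}\leq\norm{\Box v+2\lambda Zv}_{L^2(Q)}.
\]
\end{lem}

\begin{proof}
For $v\in X(\Omega)\cap H^2(Q)$ we have
\[
2\,\Box v\,Zv=\pd_t|\nabla_xv-\omega\,\pd_tv|^2
+\operatorname{div}_x\big[(|\pd_tv|^2-|\nabla_xv|^2)\,\omega-2(Zv)\nabla_xv\big].
\]
On $\Sigma$ we have $\pd_tv=0$ and $\nabla_xv=(\pd_\nu v)\nu$. Integration over $Q$
therefore gives the Rellich identity
\[
2\int_Q\Box v\,Zv\,dxdt=\int_\Omega|\nabla_xv-\omega\,\pd_tv|^2(T,x)\,dx
+\int_\Sigma|\pd_\nu v|^2\,\nu\cdot\omega\,d\sigma dt,
\]
which extends to all $v\in X(\Omega)$ by density. If $\pd_\nu v=0$ on
$\Sigma_{-,\omega}$, the right hand side is nonnegative. The lemma follows by
expanding $\norm{\Box v+2\lambda Zv}^2_{L^2(Q)}$.
\end{proof}

\section{Weak limits and geometric optics solutions}
From now on $\lambda\to+\infty$ along a sequence of positive integers, and we pass to
subsequences without changing notation. The arrow $\wto$ denotes weak convergence in
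$L^2$. Coefficients, sources and weak limits are extended by zero outside the cylinder
on which they are given.

\subsection{The limiting transport equation}

\begin{prop}\label{limit}
Let $a,q\in L^\infty(Q_D)$ and $u_\lambda\in X(D)$, and suppose that
$e^{-\lambda\phi}L_{a,q}u_\lambda\wto F$ in $L^2(Q_D)$. Then there is $w\in L^2(Q_D)$
such that, along a subsequence,
\[
\lambda e^{-\lambda\phi}u_\lambda\wto w,\qquad e^{-\lambda\phi}\pd_tu_\lambda\wto w.
\]
Moreover, $2Zw+aw=F$ in $(-\infty,T)\times D$ in the sense of distributions.
\end{prop}

\begin{proof}
Put $v_\lambda=e^{-\lambda\phi}u_\lambda$. By Lemma \ref{energy}, the sequences
$\lambda v_\lambda$ and $e^{-\lambda\phi}\pd_tu_\lambda=\lambda v_\lambda+\pd_tv_\lambda$
are bounded in $L^2(Q_D)$. Along a subsequence both converge weakly. The two limits
agree, because $v_\lambda\to0$ in $L^2(Q_D)$ and so $\pd_tv_\lambda\to0$ in the sense
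of distributions. Call the common limit $w$.

Since $u_\lambda$ has zero initial data, the first identity in \eqref{conj} remains
true in $(-\infty,T)\times D$ after extension by zero. The four terms on its right
hand side converge, as distributions, to $0$, $2Zw$, $aw$ and $0$.
\end{proof}

The transport equation is an ordinary differential equation along the rays
$s\mapsto(s,y-s\omega)$, $y\in\R^n$. For $h\in L^1(\R^{1+n})$ write
\[
\mathcal R_\omega h(y)=\int_\R h(s,y-s\omega)\,ds,
\]
and for $a\in L^\infty(Q)$ define the amplitude $b_a$ by
\begin{equation}\label{b}
b_a(s,y-s\omega)=\exp\Big(-\frac12\int_{-\infty}^sa(\tau,y-\tau\omega)\,d\tau\Big).
\end{equation}
Both $b_a$ and $1/b_a$ are bounded, $b_a=1$ for $t<0$, and $2Zb_a+ab_a=0$.

Suppose that $w,F\in L^2_{\rm loc}(\mathcal O)$ satisfy $2Zw+aw=F$ in an open set
$\mathcal O\subset\R^{1+n}$. In the coordinates $(s,y)$ we have $Z=\pd_s$. Hence, after
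modification on a null set, $w$ is locally absolutely continuous on the part of almost
every ray that lies in $\mathcal O$, and there
\begin{equation}\label{ode}
2\frac{d}{ds}\Big(\frac{w}{b_a}\Big)=\frac{F}{b_a}.
\end{equation}

\subsection{Exponentially growing solutions}

\begin{prop}\label{go}
Let $a,q\in L^\infty(Q)$. There are solutions $U_\lambda\in H^1(Q)$ of
$L_{a,q}U_\lambda=0$ such that, along a subsequence,
\[
\lambda e^{-\lambda\phi}U_\lambda\wto b_a,\qquad
e^{-\lambda\phi}\pd_tU_\lambda\wto b_a\qquad\text{in }L^2(Q).
\]
\end{prop}

\begin{proof}
Let $D$ be an open ball containing all points at distance at most $T$ from $\Omega$,
and let $r_\lambda\in X(D)$ solve
\[
L_{a,q}r_\lambda=-(a+\lambda^{-1}q)\,e^{\lambda\phi}\quad\text{in }Q_D.
\]
As $\Box e^{\lambda\phi}=0$, the function
$U_\lambda=\lambda^{-1}e^{\lambda\phi}+r_\lambda$ solves $L_{a,q}U_\lambda=0$. Apply
Proposition \ref{limit} to $r_\lambda$, with $F=-a$. The two sequences in the
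statement then converge weakly to $1+w$, where
\[
2Z(1+w)+a(1+w)=0\quad\text{in }(-\infty,T)\times D,\qquad w=0\quad\text{for }t<0.
\]
By \eqref{ode}, the quotient $(1+w)/b_a$ is constant on the part of almost every ray
that lies in this convex cylinder. By the choice of $D$, a ray followed backwards from
a point of $Q$ reaches negative times without leaving the cylinder, and there the
quotient equals $1$. So $1+w=b_a$ in $Q$.
\end{proof}

\subsection{Sources that are not detected by the measurements}

\begin{prop}\label{invisible}
Let $a,q\in L^\infty(Q)$ and $u_\lambda\in X(\Omega)$, and suppose that
$e^{-\lambda\phi}L_{a,q}u_\lambda\wto F$ in $L^2(Q)$. If
\[
\pd_\nu u_\lambda=0\quad\text{on }\Sigma_{-,\omega},\qquad u_\lambda(T)=0,
\]
then $\mathcal R_\omega(F/b_a)=0$ almost everywhere.
\end{prop}

\begin{proof}
Let $v_\lambda=e^{-\lambda\phi}u_\lambda$, and let $w$ be the weak limit of
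$\lambda v_\lambda$ given by Proposition \ref{limit}. By \eqref{conj} and Lemma
\ref{energy}, the sequence $\Box v_\lambda+2\lambda Zv_\lambda$ is bounded in $L^2(Q)$.
On $\Sigma$ we have $\pd_\nu v_\lambda=e^{-\lambda\phi}\pd_\nu u_\lambda$, so Lemma
\ref{rellich} shows that $Z(\lambda v_\lambda)$ is bounded in $L^2(Q)$.

The function $v_\lambda\in H^1(Q)$ vanishes on the whole of $\pd Q$. Its extension by
zero therefore lies in $H^1(\R^{1+n})$, and $Z(\lambda v_\lambda)$ is bounded in
$L^2(\R^{1+n})$ and vanishes almost everywhere outside $Q$. Passing to the limit, we
see that the distribution $Zw$ belongs to $L^2(\R^{1+n})$ and vanishes almost
everywhere outside $Q$. Thus the equation $2Zw+aw=F$, known in $Q$, holds in all of
$\R^{1+n}$. Since $w$ has compact support, integrating \eqref{ode} over a whole ray
gives the result.
\end{proof}

\section{Uniqueness result}
We now prove Theorem \ref{main}. The closure of $\pd\Omega\setminus V'$ is compact and
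disjoint from $\pd\Omega_{-,\omega_0}$, so $\nu\cdot\omega_0\geq\varepsilon$ on it for
some $\varepsilon>0$. Therefore $\pd\Omega_{-,\omega}$ lies in the interior of $V'$ for
every $\omega$ in the cap
\[
\Gamma=\{\omega\in\mathbb S^{n-1}:\ |\omega-\omega_0|<\varepsilon\}.
\]

\begin{lem}\label{ray}
Let $h\in L^\infty(Q)$. If $\mathcal R_\omega h=0$ almost everywhere for each
$\omega\in\Gamma$, then $h=0$.
\end{lem}

\begin{proof}
Fix $\xi\in\R^n\setminus\{0\}$. The change of variables $y=x+t\omega$ gives
\[
\hat h(\omega\cdot\xi,\xi)
=\int_{\R^{1+n}}h(t,x)e^{-i(x+t\omega)\cdot\xi}\,dxdt
=\int_{\R^n}\mathcal R_\omega h(y)e^{-iy\cdot\xi}\,dy=0,\qquad\omega\in\Gamma.
\]
Since $n\geq2$, the numbers $\omega\cdot\xi$, $\omega\in\Gamma$, fill an interval of
positive length. The function $\tau\mapsto\hat h(\tau,\xi)$ is entire, so it vanishes
identically. Hence $h=0$.
\end{proof}

Fix $\omega\in\Gamma$, and let $U_\lambda$ be the solutions given by Proposition
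\ref{go} for the pair $(a_2,q_2)$. Since $C^*_{a_1,q_1}=C^*_{a_2,q_2}$, there is a
solution $z_\lambda\in H_\Box(Q)$ of $L_{a_1,q_1}z_\lambda=0$ with the same five traces
as $U_\lambda$. By Lemma \ref{reg}, the difference $u_\lambda=z_\lambda-U_\lambda$
belongs to $X(\Omega)$. It satisfies $\pd_\nu u_\lambda=0$ on $\Sigma_{-,\omega}$,
$u_\lambda(T)=0$, and
\begin{equation}\label{diff}
L_{a_1,q_1}u_\lambda=(a_2-a_1)\pd_tU_\lambda+(q_2-q_1)U_\lambda .
\end{equation}

\subsection{Recovery of the damping coefficient}
By \eqref{diff} and Proposition \ref{go},
\[
e^{-\lambda\phi}L_{a_1,q_1}u_\lambda\wto(a_2-a_1)b_{a_2}.
\]
We apply Proposition \ref{invisible}. Since
$(a_2-a_1)b_{a_2}/b_{a_1}=-2Z(b_{a_2}/b_{a_1})$, we obtain
\[
0=\mathcal R_\omega\Big((a_2-a_1)\frac{b_{a_2}}{b_{a_1}}\Big)
=2-2\exp\Big(-\frac12\mathcal R_\omega(a_2-a_1)\Big).
\]
The coefficients are real, so $\mathcal R_\omega(a_2-a_1)=0$. This holds for every
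$\omega\in\Gamma$, and Lemma \ref{ray} gives $a_1=a_2$.

\subsection{Recovery of the potential}
Now the first term on the right hand side of \eqref{diff} vanishes, and Proposition
\ref{go} gives
\[
e^{-\lambda\phi}L_{a_1,q_1}(\lambda u_\lambda)
=(q_2-q_1)\,\lambda e^{-\lambda\phi}U_\lambda\wto(q_2-q_1)b_{a_1}.
\]
Proposition \ref{invisible}, applied to $\lambda u_\lambda$, yields
$\mathcal R_\omega(q_2-q_1)=0$ for every $\omega\in\Gamma$. By Lemma \ref{ray},
$q_1=q_2$, and Theorem \ref{main} is proved.\qed

\begin{thebibliography}{99}

\bibitem{Ba} C. Bardos, \emph{Probl\`emes aux limites pour les \'equations aux
d\'eriv\'ees partielles du premier ordre \`a coefficients r\'eels; th\'eor\`emes
d'approximation; application \`a l'\'equation de transport}, Ann. Sci. \'Ecole Norm.
Sup. (4) \textbf{3} (1970), 185--233.

\bibitem{BJY} M. Bellassoued, D. Jellali and M. Yamamoto, \emph{Stability estimate for
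the hyperbolic inverse boundary value problem by local Dirichlet-to-Neumann map},
J. Math. Anal. Appl. \textbf{343} (2008), 1036--1046.

\bibitem{BU} A. L. Bukhgeim and G. Uhlmann, \emph{Recovering a potential from partial
Cauchy data}, Comm. Partial Differential Equations \textbf{27} (2002), 653--668.

\bibitem{FK} A. Feizmohammadi and Y. Kian, \emph{Recovery of non-smooth coefficients
appearing in anisotropic wave equations}, arXiv:1903.08118.

\bibitem{HK} G. Hu and Y. Kian, \emph{Determination of singular time-dependent
coefficients for wave equations from full and partial data}, arXiv:1706.07212.

\bibitem{I1} V. Isakov, \emph{An inverse hyperbolic problem with many boundary
measurements}, Comm. Partial Differential Equations \textbf{16} (1991), 1183--1195.

\bibitem{I2} V. Isakov, \emph{Completeness of products of solutions and some inverse
problems for PDE}, J. Differential Equations \textbf{92} (1991), 305--316.

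\bibitem{Ki1} Y. Kian, \emph{Unique determination of a time-dependent potential for
wave equations from partial data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{34} (2017), 973--990.

\bibitem{Ki2} Y. Kian, \emph{Recovery of time-dependent damping coefficients and
potentials appearing in wave equations from partial data}, SIAM J. Math. Anal.
\textbf{48} (2016), 4021--4046; arXiv:1603.09600.

\bibitem{KV} V. P. Krishnan and M. Vashisth, \emph{An inverse problem for the
relativistic Schr\"odinger equation with partial boundary data}, arXiv:1801.04866.

\bibitem{LLT} I. Lasiecka, J.-L. Lions and R. Triggiani, \emph{Non homogeneous boundary
value problems for second order hyperbolic operators}, J. Math. Pures Appl.
\textbf{65} (1986), 149--192.

\bibitem{Li} J.-L. Lions, \emph{Contr\^olabilit\'e exacte, perturbations et
stabilisation de syst\`emes distribu\'es}, Tome 1, Masson, Paris, 1988.

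\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value problems
and applications}, Vol. I, Springer, Berlin, 1972.

\bibitem{LSY} B. Liu, T. Saksala and L. Yan, \emph{Partial data inverse problem for
hyperbolic equation with time-dependent damping coefficient and potential},
arXiv:2306.10442.

\bibitem{RS} Rakesh and W. W. Symes, \emph{Uniqueness for an inverse problem for the
wave equation}, Comm. Partial Differential Equations \textbf{13} (1988), 87--96.

\bibitem{RSj} A. G. Ramm and J. Sj\"ostrand, \emph{An inverse problem of the wave
equation}, Math. Z. \textbf{206} (1991), 119--130.

\bibitem{St} P. Stefanov, \emph{Uniqueness of the multi-dimensional inverse scattering
problem for time dependent potentials}, Math. Z. \textbf{201} (1989), 541--559.

\end{thebibliography}

\end{document}
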